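\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exs}[prop]{Examples}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

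\begin{document}

\title[Cobordism of transversely holomorphic flows]{The cobordism group of
transversely holomorphic flows on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that two transversely holomorphic flows on closed, oriented
$3$-manifolds are cobordant, through a non-singular transversely holomorphic
foliation, if and only if their Bott invariants agree. The cobordism group
is $\C/\Z$. The exponential of the Bott invariant equals the product of the
multipliers of the closed leaves, so a flow bounds precisely when this
product is~$1$. The cobordisms are assembled from foliations of algebraic
surfaces. As applications, we show that every flow is cobordant to one
defined by a taut contact circle on the $3$-sphere, we prove a converse
to the Baum--Bott formula, and we determine the Euler characteristics and
signatures of closed $4$-manifolds with a transversely holomorphic foliation.
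\end{abstract}

\maketitle

\section{Introduction}
The Bott invariant~\cite{bott72} of a transversely holomorphic flow on a
$3$-manifold is the complex counterpart of the Godbillon--Vey invariant.
Geiges and Gonzalo~\cite{gego16} computed it for all such flows on the
$3$-sphere, and identified it with the modulus in the parametric family of
taut contact circles. Like its real counterpart, it is invariant under
foliated cobordism, and one would like to know whether it is the only
such invariant.

For real foliations of codimension~$1$, this question goes back to Thurston's
non-cobordant foliations of $S^3$~\cite{thur72}, see the survey~\cite{ghys89}.
Tsuboi~\cite{tsub92} showed that the Godbillon--Vey invariant vanishes exactly
when the foliation is cobordant to a limit of null-cobordant ones, in a
suitable regularity class. For the particular foliations constructed by
Thurston and Tsuboi, see the recent account~\cite{kmm26}.
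In the complex case, Brunella~\cite{brun96} and Ghys~\cite{ghys96} have listed
all flows up to isomorphism. Cobordisms between them are hard to come by,
however, since holomorphic holonomy cannot be cut off. To our knowledge the
question has not been decided even for the linear flows on~$S^3$.

In this paper we answer it for all flows. With a suitable normalisation
(Definition~\ref{defn:bott}), the Bott invariant is an isomorphism from the
cobordism group of transversely holomorphic flows on closed, oriented
$3$-manifolds onto $\C/\Z$ (Theorem~\ref{thm:main}). The cobordisms are
foliations without singularities. The invariant can be read off from the
closed leaves (Theorem~\ref{thm:multipliers}), which gives the result an
elementary form: \emph{two flows are cobordant if and only if the products of
the multipliers of their closed leaves are equal.}

The starting point is a construction that one finds in the work of Ghys,
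G\'omez-Mont and Saludes~\cite{ggs01}: a generic foliation of an algebraic
surface is transverse to small spheres around its singular points, so one may
cut and paste along these spheres. Each such foliation gives a relation between
flows on~$S^3$. In Section~\ref{section:spheres} we combine these relations
with a theorem of Lins Neto and Pereira~\cite{lnpe06} to show that the
cobordism class of a generic flow on $S^3$ is an additive function of its
Bott invariant (Proposition~\ref{prop:h}).

It remains to see that the generic flows on $S^3$ generate the cobordism group.
In Section~\ref{section:caps} we describe how to cap off a flow on a real
hypersurface in an affine surface, and in Section~\ref{section:proof} we apply
this to the list of Brunella and Ghys. The most delicate case is that of Seifert
fibrations with Euler number zero, where the affine surface has to be found by
approximating a transcendental one. Hyperbolic torus bundles are treated with
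the help of Hilbert modular surfaces.

Section~\ref{section:leaves} contains the formula in terms of closed leaves.
In Section~\ref{section:applications} we apply the results to taut contact
circles (Corollary~\ref{cor:tcc}), to foliations with prescribed singularities
(Corollary~\ref{cor:BB}), and to closed $4$-manifolds
(Theorem~\ref{thm:geography}).

\section{Transversely holomorphic flows and cobordisms}
A \emph{transversely holomorphic foliation} of a manifold is given by local
submersions $z$ to $\C$ that are related to each other by biholomorphisms.
If the manifold has boundary, we require the leaves to be transverse to it,
so that the boundary inherits a foliation of the same kind.

By a \emph{flow} we always mean a closed, oriented $3$-manifold $M$ together
with a transversely holomorphic foliation. The leaves are oriented such that
their orientation, followed by the complex transverse orientation, gives that
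of~$M$. Isomorphisms of flows preserve the orientation and the transverse
holomorphic structure. We write $-M$ for the flow with the opposite orientation
and the same transverse structure.

\begin{defn}
Two flows $M_0,M_1$ are \emph{cobordant} if $M_1\sqcup(-M_0)$ is isomorphic to
the boundary of a compact, oriented $4$-manifold with a transversely
holomorphic foliation.
\end{defn}

A vector field tangent to the leaves and transverse to the boundary defines a
collar on which the foliation is a product. Hence cobordisms can be glued along
isomorphic boundary components. The cobordism classes $[M]$ form an abelian
group $\CC$ under disjoint union, with $[-M]=-[M]$.

A zero of a holomorphic vector field $\xi$ at $0\in\C^2$ is a
\emph{Poincar\'e singularity} if, after multiplying $\xi$ by a constant, both
eigenvalues of the linear part have positive real part. The real flow lines
of $\xi$ emanating from the origin then form a $3$-sphere, which may be
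identified with any small sphere transverse to them. The complex flow lines
induce a transversely holomorphic foliation of this sphere. We orient it as
the boundary of the ball, and call the resulting flow the \emph{link} of~$\xi$.

Here is the classification of Brunella~\cite{brun96} and Ghys~\cite{ghys96}.
We write $\HH$ for the upper half-plane.

\begin{thm}
\label{thm:BG}
Up to orientation, every connected flow is isomorphic to one of the following.
\begin{itemize}
\item[(i)] A Seifert fibration, with a complex structure on the base orbifold.
\item[(ii)] A linear foliation of $T^3$.
\item[(iii)] The strong stable foliation of a hyperbolic torus bundle. This is
the quotient of $\HH\times\R$, foliated by the lines $\{z\}\times\R$, under the
group $\Gamma$ of maps
\[ (z,x)\longmapsto(\varepsilon^nz+\mu,\,\varepsilon^{-n}x+\mu'),\;\;\;
n\in\Z,\ \mu\in\Lambda.\]
Here $\Lambda$ is a lattice in a real quadratic field $k\subset\R$ with
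conjugation $\mu\mapsto\mu'$, and $\varepsilon>1$ is a unit of norm $1$ with
$\varepsilon\Lambda=\Lambda$.
\item[(iv)] The suspension of an automorphism of $\CP^1$.
\item[(v)] The quotient of $(\C\times\R)\setminus\{0\}$, foliated by the level
sets of~$z$, under $(z,x)\mapsto(\lambda z,2x)$, where $|\lambda|>1$.
\item[(vi)] The link of a Poincar\'e singularity $\xi$, or its quotient under a
finite linear group that preserves $\xi$ and acts freely on
$\C^2\setminus\{0\}$.\qed
\end{itemize}
\end{thm}

Some of these flows bound for simple reasons.

\begin{exs}
\label{exs:bound}
(1) A Seifert fibration without singular fibres bounds the associated disc
bundle.

(2) If an automorphism of a compact Riemann surface is a product of commutators
of automorphisms, its suspension bounds a flat bundle over a surface with one
boundary component. This applies to all flows of type~(iv). A flow of type (ii)
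is the suspension of a translation $z\mapsto z+c$ of an elliptic curve. This is
the commutator of $z\mapsto z+c/2$ and $z\mapsto -z$, so these flows bound
as well.

(3) A flow of type (v) bounds: in its definition, replace $\R$ by the closed
upper half-plane.
\end{exs}

\section{The Bott invariant}
The normal bundle $\nu$ of a transversely holomorphic foliation is a complex
line bundle with local frames~$\partial_z$. A \emph{Bott connection} on $\nu$
is a connection whose connection form in each of these frames is a multiple
of~$\rmd z$. Such connections exist by a partition of unity argument. The
curvature $R$ of a Bott connection lies in the ideal generated by~$\rmd z$, and
the product of any two forms in this ideal is zero.

Let $M$ be a flow. Since the oriented bordism group $\Omega_3(\CP^{\infty})$
vanishes, $M$ bounds a compact, oriented manifold $X$ over which $\nu$ extends.
Choose a Bott connection over~$M$, extend it arbitrarily to a connection
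over~$X$, and set $c_1=\rmi R/2\pi$.

\begin{defn}
\label{defn:bott}
The \emph{Bott invariant} of $M$ is
\[ \beta(M):=\int_Xc_1\wedge c_1\in\C/\Z.\]
\end{defn}

This is the usual Cheeger--Simons version of Bott's class, cf.~\cite{asuk10}.
Two choices of $X$ and of the extensions give integrals that differ by a Chern
number of a closed manifold. Two Bott connections on $M$ differ by a multiple
$\theta$ of~$\rmd z$, and the corresponding integrals differ by a constant times
$\int_M\theta\wedge(2R+\rmd\theta)=0$. If $M$ bounds a foliated manifold~$X$,
we can use a Bott connection on all of~$X$, and the integrand vanishes. So
$\beta$ defines a homomorphism on~$\CC$.

\begin{rem}
\label{rem:normalisation}
Suppose that $\nu$ is trivial, as in~\cite{gego16}. The flow is then defined by
a complex $1$-form $\omega$ with $\rmd\omega=\alpha\wedge\omega$, and
$\nabla\omega=\alpha\otimes\omega$ is dual to a Bott connection. By the theorem
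of Stokes,
\[ \beta(M)=-\frac{1}{4\pi^2}\int_M\alpha\wedge\rmd\alpha\mod\Z.\]
The integral on the right is the invariant used in~\cite{gego16}.
\end{rem}

Our main result is the following.

\begin{thm}
\label{thm:main}
The Bott invariant is an isomorphism $\beta\co\CC\rightarrow\C/\Z$.
In particular, two transversely holomorphic flows on closed, oriented
$3$-manifolds are cobordant if and only if they have the same Bott invariant.
\end{thm}

The proof occupies the next three sections. We construct a homomorphism
$h\co\C/\Z\rightarrow\CC$ with $\beta\circ h=\mathrm{id}$, and then show
that $h$ is surjective.

\section{Poincar\'e foliations on $S^3$}
\label{section:spheres}
\subsection{Relations from complex surfaces}
A holomorphic foliation of a complex surface $Z$ is given by a section $v$ of
$TZ\otimes L$ for some line bundle~$L$. At a zero of~$v$, the linear part $A$ is
an endomorphism of the tangent space, defined up to a scalar. The zero is
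non-degenerate if $\det A\neq 0$, and then its \emph{Baum--Bott index} is
\[ b=\frac{(\tr A)^2}{\det A}=\lambda+2+\frac{1}{\lambda},\]
where $\lambda$ is the ratio of the eigenvalues. Whenever we speak of the index
of a zero, it is understood that the zero is non-degenerate.

By the Poincar\'e--Dulac theorem~\cite{arno88}, a Poincar\'e singularity is
equivalent, up to a constant factor, to one of
\begin{equation}
\label{eqn:normal-forms}
az_1\partial_{z_1}+(1-a)z_2\partial_{z_2},\qquad
(nz_1+z_2^n)\partial_{z_1}+z_2\partial_{z_2},
\end{equation}
where $a\in(\C\setminus\R)\cup(0,1)$ and $n\geq 1$. The links are denoted by
$\FF^a$ and $\FF_n$ in~\cite{gego16}. The indices are $1/(a(1-a))$ and
$(n+1)^2/n$, respectively, and by \cite[Section~4]{gego16} we have in either case
\begin{equation}
\label{eqn:index}
-\frac{1}{4\pi^2}\int_{S^3}\alpha\wedge\rmd\alpha=b.
\end{equation}

If the index $b$ of a zero is not real, then neither is~$\lambda$. The zero is
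then a linearisable Poincar\'e singularity. Since $b$ determines $\lambda$ up to
inversion, the link depends only on~$b$. We call it~$S_b$. Removing small balls
around the zeros gives the following lemma.

\begin{lem}
\label{lem:relation}
Let $W$ be a compact domain with smooth, possibly empty boundary in a complex
surface. Suppose that a holomorphic foliation is non-singular along $\partial W$
and transverse to it, and that its zeros in $W$ have non-real indices
$b_1,\ldots,b_n$. Then
\[ [\partial W]=[S_{b_1}]+\cdots+[S_{b_n}].\]
\end{lem}

The condition on the indices can be achieved by a perturbation.

\begin{lem}
\label{lem:generic}
Let $W$ be a compact subset of a complex surface~$Z$. Let $Y$ be a complex
submanifold of a finite-dimensional space of sections of $TZ\otimes L$, and
$v_0\in Y$. Suppose that $T_{v_0}Y$ generates the $1$-jets of $TZ\otimes L$ at
every point of~$W$. Then, given a finite set $\Delta\subset\C$, there are
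$v\in Y$ arbitrarily close to $v_0$ all of whose zeros in $W$ have index
outside $\R\cup\Delta$.
\end{lem}

\begin{proof}
After shrinking $Y$ around~$v_0$, there is a neighbourhood $W'$ of $W$ such that
$(v,x)\mapsto j^1_xv$ is a submersion from $Y\times W'$ to the bundle of
$1$-jets. Call a $1$-jet bad if its value is zero and its linear part is either
degenerate or has index in $\R\cup\Delta$. In a local trivialisation, the bad
jets form a semialgebraic set of real codimension at least~$5$. Since $W'$ has
real dimension~$4$, the preimage of this set projects to a set of measure zero
in~$Y$.
\end{proof}

\subsection{An addition theorem}
A foliation of degree $d$ on $\CP^2$ is given by a section of
$T\CP^2\otimes\OO(d-1)$. If all zeros are non-degenerate, there are $d^2+d+1$
of them, and by the Baum--Bott formula~\cite{babo70} their indices add up to
$(d+2)^2$. Lins Neto and Pereira~\cite{lnpe06} have shown that for $d\geq 2$
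there is no other relation: the map that assigns to a foliation its indices has
generic rank $d^2+d$. We use this for $d=2$. Since the image of an algebraic map
is constructible, their result takes the following form.

\begin{thm}
\label{thm:LNP}
There is a non-empty Zariski open subset $O$ of the hyperplane
$\{b_1+\cdots+b_7=16\}\subset\C^7$ such that each point of $O$ is the list of
indices of a foliation of degree $2$ on~$\CP^2$.\qed
\end{thm}

\begin{lem}
\label{lem:addition}
Let $s$ be a map from $\C\setminus\R$ to an abelian group~$\mathcal{A}$. Suppose
that $s(b_1)+\cdots+s(b_7)$ takes the same value at all points of $O$ with
non-real coordinates. Then there are a finite set $\Delta\subset\C$, a
homomorphism $h\co\C\rightarrow\mathcal{A}$, and an element $c\in\mathcal{A}$
such that
\[ s(b)=h(b)+c\;\;\text{for all}\;\; b\notin\R\cup\Delta.\]
\end{lem}

\begin{proof}
Let $\Delta$ be the finite set of those $x\in\C$ for which the slice $\{b_1=x\}$
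does not meet~$O$. Suppose that $x$ and $x+\delta$ lie outside $\R\cup\Delta$.
Consider the affine space of all $(y,b_3,\ldots,b_7)$ with
$x+y+\delta+b_3+\cdots+b_7=16$. On an open and dense subset of this space, both
\[ (x,y+\delta,b_3,\ldots,b_7)\;\;\text{and}\;\;(x+\delta,y,b_3,\ldots,b_7)\]
lie in $O$ and have non-real coordinates. Comparing the two sums, we find
\[ s(x+\delta)-s(x)=s(y+\delta)-s(y)\]
for all $y$ in an open and dense subset of~$\C$. Any two such subsets intersect,
so the left-hand side does not depend on~$x$. Call it $h(\delta)$.

Given $\delta$ and $\delta'$, we can choose $x$ such that $x$, $x+\delta$ and
$x+\delta+\delta'$ all lie outside $\R\cup\Delta$. This shows that $h$ is
additive. By construction, $s-h$ is constant outside $\R\cup\Delta$.
\end{proof}

\begin{prop}
\label{prop:h}
There are a homomorphism $h\co\C/\Z\rightarrow\CC$ and a finite set
$\Delta\subset\C$ such that $[S_b]=h(b)$ for all $b\notin\R\cup\Delta$.
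This homomorphism satisfies $\beta\circ h=\mathrm{id}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:relation} and Theorem~\ref{thm:LNP}, the preceding lemma
applies to $s(b)=[S_b]$. Set $e=h(1)$. Consider a foliation of a compact surface
with $n$ zeros whose indices lie outside $\R\cup\Delta$ and add up to an
integer~$m$. Lemma~\ref{lem:relation} then gives $me+nc=0$.

For $d\geq 1$, the sections of $T\CP^2\otimes\OO(d-1)$ generate all $1$-jets. So
by Lemma~\ref{lem:generic} there are such foliations of each degree $d\geq 1$
on~$\CP^2$. On $\CP^1\times\CP^1$, the vector field
$z_1\partial_{z_1}+\lambda z_2\partial_{z_2}$ has four zeros with indices
$b,b,4-b,4-b$, and these lie outside $\R\cup\Delta$ for generic~$\lambda$.
This example and the foliations of degree $1$ and $2$ give
\[ 8e+4c=0,\qquad 9e+3c=0,\qquad 16e+7c=0.\]
The first and third equation imply $c=0$, and the first two then imply $e=0$.
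So $h$ descends to~$\C/\Z$.

By (\ref{eqn:index}) we have $\beta(h(b))=b$ for $b\notin\R\cup\Delta$, and
these numbers generate the group~$\C$.
\end{proof}

We write $\CC_0\subset\CC$ for the image of~$h$.

\section{Algebraic caps}
\label{section:caps}
Suppose we are given the following data.
\begin{itemize}
\item[(a)] An irreducible, normal affine surface~$U$, and a compact domain
$K\subset U$ with smooth boundary.
\item[(b)] A coherent algebraic sheaf $\EE$ on~$U$. Outside a finite subset of
$\Int K$, the surface $U$ is smooth and $\EE\cong TU\otimes L$ for an algebraic
line bundle~$L$.
\item[(c)] An algebraic section $v_0$ of $\EE$ without zeros on~$\partial K$,
whose foliation is transverse to~$\partial K$.
\item[(d)] A subspace $V\subset H^0(U,\EE)$ of finite codimension in the space
of algebraic sections, which generates the $1$-jets of $\EE$ at each point of
$U\setminus\Int K$.
\end{itemize}
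Any section $v$ sufficiently close to $v_0$ along $\partial K$ defines a flow
on~$\partial K$, which we denote by~$M_v$.

Choose a projective surface $Z\supset U$, smooth along $Z\setminus U$, and an
ample effective divisor $D$ with support $Z\setminus U$. To find these, normalise
a projective closure of $U$ and resolve the singularities at infinity. For $D$
take a large multiple of the pull-back of the hyperplane at infinity, minus a
suitable exceptional divisor. Extend $L$ across~$D$, and extend $\EE$ there as
$TZ\otimes L$. The finite-dimensional spaces
\[ V_d:=H^0(Z,\EE(dD))\]
form an increasing sequence with union $H^0(U,\EE)$.

\begin{prop}
\label{prop:cap}
For all sufficiently large $d$ the following holds. If $Y\subset V_d$ is a
complex submanifold through $v_0$ with $T_{v_0}Y=V\cap V_d$, then there are
$v\in Y$ arbitrarily close to $v_0$ with $[M_v]\in\CC_0$.
\end{prop}

\begin{proof}
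Set $W=Z\setminus\Int K$. We claim that, for $d$ large, $V\cap V_d$ generates
the $1$-jets of $\EE(dD)$ at every point of~$W$.

Choose $d_0$ with $V+V_{d_0}=H^0(U,\EE)$. For $d\geq d_0+2$ we have
\[ V_d=(V\cap V_d)+V_{d_0},\]
and the elements of $V_{d_0}$, regarded as sections of $\EE(dD)$, have vanishing
$1$-jet along~$D$. Since $D$ is ample, $V_d$ generates the $1$-jets along $D$ for
all large~$d$. So there is a $d_1$ such that the claim holds along $D$ for all
$d\geq d_1$.

For fixed~$d$, the set of points where the claim holds is open. For $d=d_1$, it
therefore contains an open neighbourhood of~$D$. At a point of~$U$, once the
claim holds for some~$d$, it holds for all larger ones. Hence it holds on that
neighbourhood for all $d\geq d_1$. The rest of $W$ is a compact subset of~$U$,
where the claim now follows from~(d).

Lemma~\ref{lem:generic}, with $\Delta$ as in Proposition~\ref{prop:h}, gives
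sections $v\in Y$ arbitrarily close to $v_0$ whose zeros in $W$ have indices
$b_j\notin\R\cup\Delta$. These zeros are isolated, and hence finite in number.
Since $\partial W=-M_v$, Lemma~\ref{lem:relation} yields
$[M_v]=-h\bigl(\sum b_j\bigr)$.
\end{proof}

\section{Proof of the cobordism theorem}
\label{section:proof}
By Proposition~\ref{prop:h}, it remains to show that $[M]\in\CC_0$ for each flow
$M$ in Theorem~\ref{thm:BG}. We are free to reverse the orientation of~$M$.
Types (ii), (iv) and (v) are covered by Examples~\ref{exs:bound}. For each of the
other flows we shall find data (a)--(d) and submanifolds $Y$ as in
Proposition~\ref{prop:cap} such that $M_v\cong\pm M$ for all $v\in Y$ near~$v_0$.

\subsection{Poincar\'e foliations and their quotients}
Let $\xi$ be a Poincar\'e singularity whose eigenvalues have positive real part,
and $G$ a finite, possibly trivial group as in~(vi). There are only finitely many
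resonant monomials. Choose $\ell\geq 1$ at least as large as their degrees. If
$v$ has the same $\ell$-jet at the origin as~$\xi$, the homological equations in
degrees greater than $\ell$ are uniquely solvable. So there is a unique formal
conjugacy between $v$ and $\xi$ with the same $\ell$-jet as the identity, and it
converges by the Poincar\'e--Dulac theorem~\cite{arno88}. If $v$ is
$G$-invariant, this conjugacy is equivariant by uniqueness.

Set $U=\C^2/G$, and let $\EE$ be the sheaf of $G$-invariant vector fields. Let
$v_0$ be the Taylor polynomial of degree $\ell$ of~$\xi$, and $V$ the space of
invariant polynomial vector fields with vanishing $\ell$-jet at the origin. This
space satisfies~(d), since it contains the product of $H^0(U,\EE)$ with a power
of the maximal ideal of the origin.

Choose a $G$-invariant hermitian norm that increases at a positive rate along
the real flow of the linear part of~$\xi$. Let $K$ be the image in $U$ of a small
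ball for this norm, and set $Y=v_0+(V\cap V_d)$. For $v\in Y$ near~$v_0$, the norm
still increases along the real flow of $v$ on the punctured ball. So $M_v$ is the
quotient under $G$ of the link of~$v$, and this is isomorphic to~$M$.

\subsection{Seifert fibrations -- non-zero Euler number}
A Seifert fibration $M$ over the orbifold Riemann surface $B$ is the boundary of
the unit disc bundle in an orbifold line bundle over~$B$, where the local groups
act faithfully on the fibres. The flow is determined by the topological type of
this bundle and the complex structure on~$B$. Passing to the dual bundle reverses
the orientation of~$M$.

\begin{lem}
\label{lem:discs}
Suppose that a transversely holomorphic foliation of the disc bundle is
sufficiently $C^{\infty}$-close, in uniformising charts, to the foliation by
fibres. Then the flow on the boundary is isomorphic to the same Seifert
fibration, where $B$ now carries the complex structure that the new foliation
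induces on the zero section.
\end{lem}

\begin{proof}
This is Reeb stability for discs. Choose a metric on $B$ and a unitary connection.
In a uniformising chart, the leaf through a point $p$ of the zero section stays
close to the fibre over~$p$, and parallel transport along short geodesics maps it
diffeomorphically onto that fibre. These maps are equivariant under the local
groups. They combine to a diffeomorphism of the disc bundle that is close to the
identity, fixes the zero section, and sends leaves to fibres.
\end{proof}

If the Euler number is non-zero, we may assume that the line bundle has negative
degree. Give it a holomorphic structure. By contracting the zero section we
obtain a normal affine surface $U$ with a $\C^*$-action and a positively graded
coordinate ring~\cite{pink77}. It is smooth outside the vertex. Let $K$ be the
image of the disc bundle, $\EE$ the tangent sheaf, and $v_0$ the generator of the
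action. Then $H^0(U,\EE)$ is a finitely generated graded module. Let $V$ be the
sum of its components of weight at least~$2$. This contains the product of
$H^0(U,\EE)$ with a power of the maximal ideal of the vertex, so (d) holds.
Set $Y=v_0+(V\cap V_d)$.

In a uniformising chart of the line bundle, with base coordinate $z$ and fibre
coordinate~$u$, we have $v_0=u\partial_u$. A vector field of weight $j$ has the form
\[ u^j\bigl(p(z)\,\partial_z+q(z)\,u\partial_u\bigr).\]
Thus, for $v\in Y$ near~$v_0$, the vector field $u^{-1}v$ extends holomorphically
over the zero section and is close to~$\partial_u$. So Lemma~\ref{lem:discs}
applies. The zero section is a holomorphic curve transverse to the new holomorphic
foliation. Hence the induced complex structure is the given one, and $M_v\cong M$.

\subsection{Seifert fibrations -- zero Euler number}
Here the zero section cannot be contracted. We shall instead put a Stein structure
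on the disc bundle, embed it into an affine surface, and control the complex
structure on $B$ by the choice of~$Y$. In spirit this follows the use of algebraic
approximation for capping off Stein domains by Lisca and Mati\'c~\cite{lima97}.

Some power of the line bundle is topologically trivial, so its structure group
reduces to a finite subgroup $G\subset S^1$. This means that we can write
\[ M=(\Sigma\times S^1)/G,\qquad B=\Sigma/G,\]
where $G$ acts effectively on a compact, connected Riemann surface~$\Sigma$, and on
$S^1$ by multiplication. Let $g_B$ be the genus of $B$ and $r$ the number of its
cone points. If $r=0$, or if $g_B=0$ and $r\leq 2$ (so that $\Sigma=\CP^1$), then
$M$ bounds by Examples~\ref{exs:bound}. We may therefore assume $r>0$ and
$2g_B-2+r>0$.

\vspace{1mm}

\noindent
{\sc First step:} \emph{A Stein structure.}
The character $G\subset S^1$ is non-trivial on each non-trivial isotropy group, and
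it does not occur in $H^0(\Sigma;\C)$ or $H^2(\Sigma;\C)$. Counting the cells of an
invariant triangulation, we see that it occurs in $H^1(\Sigma;\C)$ with multiplicity
$2g_B-2+r>0$. Reversing the orientation of $M$ replaces the character by its
conjugate. By the Hodge decomposition we may thus assume that there is a
holomorphic $1$-form $\eta\neq 0$ on $\Sigma$ with
$g^*\overline{\eta}=g\cdot\overline{\eta}$ for all $g\in G$.

Let $A$ be the manifold $\Sigma\times\C$, with fibre coordinate $u$ and the diagonal
$G$-action. Define a complex structure on $A$ by the local holomorphic coordinates
$z$ on $\Sigma$ and $w=u+\overline{f}$, where $\rmd f=\eta$. It is $G$-invariant,
since $g^*\rmd w=g\cdot\rmd w$. The projection $A\rightarrow\Sigma$ is a holomorphic
principal $\C$-bundle. Both this bundle and the $G$-action are algebraic, as they
extend to the associated $\CP^1$-bundle. We compute
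\[ \rmi\partial\overline{\partial}|u|^2=
\rmi\,\rmd w\wedge\rmd\overline{w}+\rmi\,\eta\wedge\overline{\eta}.\]
Add to $|u|^2$ a small multiple of a function on $\Sigma$ that is strictly
subharmonic near the zeros of~$\eta$. The result is a strictly plurisubharmonic
exhaustion function, so $A$ is Stein by Grauert's theorem. (For $\Sigma$ a torus
this is an example of Serre; for the general case cf.~\cite{ueda83}.)
Write $A_1=\{|u|\leq 1\}\subset A$.

\vspace{1mm}

\noindent
{\sc Second step:} \emph{An affine surface.}
We claim that there is a smooth, connected affine $G$-surface $\tilde{U}$ with an
equivariant morphism $\pi\co\tilde{U}\rightarrow\Sigma$, and an equivariant
holomorphic embedding over $\Sigma$ of a neighbourhood of $A_1$ into~$\tilde{U}$,
such that $G$ acts freely outside the image of $\{u=0\}$.

We use Jouanolou's device~\cite{joua73}. Embed $\Sigma$ equivariantly into the
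projective space of a representation of~$G$, and let $Q$ be the affine variety of
idempotent endomorphisms of rank $1$ whose image is a point of~$\Sigma$. The map
$Q\rightarrow\Sigma$ is an equivariant bundle of affine spaces, modelled on a vector
bundle~$N$. The fibre product $P=Q\times_{\Sigma}A$ is a principal $\C$-bundle
over~$Q$, and hence a smooth affine variety. Embed it equivariantly into a unitary
representation of~$G$.

Since $A$ is Stein, the bundle of affine spaces $\mathrm{pr}\co P\rightarrow A$ has a
holomorphic section~$\varphi$, which we make equivariant by averaging. Then
\[ \tau(y):=y-\varphi(\mathrm{pr}(y))\]
is an invariant holomorphic section of the pull-back of $N$ to~$P$. It has exactly one
zero in each fibre of~$\mathrm{pr}$, and this zero is non-degenerate in the fibre.
Choose a closed ball around the origin of the representation that contains
$\varphi(A_1)$ in its interior. On a larger ball, approximate $\tau$ by an invariant
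algebraic section~$\tau'$. By the implicit function theorem, the zeros of $\tau'$ in
the ball that lie over a neighbourhood of $A_1$ form the image of an equivariant
holomorphic section $\varphi'$ close to~$\varphi$.

At a point with isotropy group~$H$, the values of the invariant algebraic sections
span the subspace of the fibre of $N$ fixed by~$H$. Finitely many sections suffice
for this at all points. So after a further small perturbation, Bertini's theorem
applies to $\tau'$ on each isotropy stratum. On the free stratum, the zero set of
$\tau'$ is then a smooth surface. For $H\neq\{1\}$, the fixed point set of $H$ in $A$
is a finite subset of $\{u=0\}$. Over each of its points, the fixed point set in $P$
is an affine space modelled on the $H$-fixed part of~$N$. Hence $\tau'$ has only
finitely many zeros with non-trivial isotropy.

Those of them that lie in the ball belong to $\varphi'(\{u=0\})$. For each of the
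others, choose an affine linear function that vanishes there, but nowhere on the
ball. Remove from $\{\tau'=0\}$ the zero sets of these functions and of their
$G$-translates. The connected component $\tilde{U}$ containing $\varphi'(A_1)$ has
the claimed properties.

We identify $A_1$ with its image and set $U=\tilde{U}/G$ and $K=A_1/G$. Let $\EE$ be
the sheaf of invariant sections of $T^*\tilde{U}\otimes\pi^*T\Sigma$, and set
$v_0=\rmd\pi$. Condition (b) holds, since $T^*\cong T\otimes\Lambda^2T^*$ on a smooth
surface. The foliation defined by a section of $\EE$ is its kernel, so $M_{v_0}=M$.

\vspace{1mm}

\noindent
{\sc Third step:} \emph{The complex structure on the base.}
Let $\sigma\co\Sigma\rightarrow\tilde{U}$ be the smooth section $u=0$. For $v\in V_d$
near $v_0$ we write locally
\[ \sigma^*v=(p\,\rmd z+q\,\rmd\overline{z})\otimes\partial_z.\]
For $v=v_0$ we have $p=1$ and $q=0$. The complex structure induced on the zero section
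by the foliation $\ker v$ has the $G$-invariant Beltrami coefficient~$q/p$. It defines
a point $t(v)$ in the Teichm\"uller space of the orbifold~$B$. The map $t$ is
holomorphic, the tangent space of Teichm\"uller space at $t(v_0)$ is
$H^1(\Sigma,T\Sigma)^G$, and an infinitesimal Beltrami coefficient is mapped to its
Dolbeault class, see~\cite{nag88}. So the differential of $t$ at $v_0$ is the
restriction to $V_d$ of
\[ \kappa\co H^0(U,\EE)\longrightarrow H^1(\Sigma,T\Sigma)^G,\qquad
\kappa(\psi)=\bigl[(\sigma^*\psi)^{0,1}\bigr].\]

We claim that for each $x\in U\setminus\Int K$, the sections with vanishing $1$-jet at
$x$ are mapped by $\kappa$ onto $H^1(\Sigma,T\Sigma)^G$. Let $\mathcal{I}$ be the ideal
sheaf of the orbit in $\tilde{U}$ over~$x$. Represent a given invariant class by an
algebraic \v{C}ech cocycle $(\theta_{ij})$, for a cover of $\Sigma$ whose first member
contains the projection of that orbit. Since $\tilde{U}$ is affine, we can write
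\[ \pi^*\theta_{ij}=f_i-f_j\]
with local algebraic sections $f_i$ of $\pi^*T\Sigma$. After subtracting one global
section from all of them, we may assume that $f_1$ has coefficients in~$\mathcal{I}^3$.

The differentials of the $f_i$ along the fibres of $\pi$ agree on overlaps. They define
a global relative $1$-form with values in $\pi^*T\Sigma$ and coefficients
in~$\mathcal{I}^2$. Again because $\tilde{U}$ is affine, this lifts to a global section
$\psi$ of $\mathcal{I}^2\cdot(T^*\tilde{U}\otimes\pi^*T\Sigma)$. Near~$A_1$, and in the
frame~$\partial_z$, the difference $\psi-\rmd f_i$ is a multiple of~$\rmd z$. Therefore
\[ (\sigma^*\psi)^{0,1}=\overline{\partial}(f_i\circ\sigma),\]
which is a Dolbeault representative of the given class, up to the usual sign.
Averaging $\psi$ over $G$ proves the claim.

Now set $V=\ker\kappa$. Any $1$-jet at $x$ is the jet of a global section of~$\EE$, and
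by the claim we can correct this section to one in $V$ without changing the jet. So (d)
holds. The claim also shows that $t$ is a submersion at $v_0$ for $d$ large. Near~$v_0$,
its fibre $Y=t^{-1}(t(v_0))$ is then a submanifold of~$V_d$ with $T_{v_0}Y=V\cap V_d$.

For $v\in Y$ near~$v_0$, Lemma~\ref{lem:discs} identifies $M_v$ with the original Seifert
fibration, with a new complex structure on~$B$. Since $t(v)=t(v_0)$, this structure is
isomorphic to the given one by an orbifold diffeomorphism fixing each cone point. Such a
diffeomorphism preserves the Seifert invariants, so it lifts to the total space. Hence
$M_v\cong M$.

\subsection{Hyperbolic torus bundles}
Let $M=(\HH\times\R)/\Gamma$ be a flow of type~(iii). We first show that it is rigid.
Write $\Theta$ for the sheaf of transverse holomorphic vector fields $f(z)\partial_z$.
Girbau, Haefliger and Sundararaman~\cite{ghs83} have shown that a transversely holomorphic
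foliation of a closed manifold has a versal deformation, parametrised by a germ of an
analytic subspace of $H^1(M,\Theta)$. If this cohomology group vanishes, all nearby members
of a holomorphic family through $M$ are therefore isomorphic to~$M$.

\begin{lem}
\label{lem:rigid}
For a flow of type {\rm (iii)} we have $H^1(M,\Theta)=0$.
\end{lem}

\begin{proof}
On $\HH\times\R$ the sheaf $\Theta$ has no higher cohomology, and its space of sections is
$F=\OO(\HH)\,\partial_z$. So $H^1(M,\Theta)=H^1(\Gamma,F)$. After rescaling we may assume
$\Lambda=\Z+\Z\vartheta$ with $\vartheta$ a quadratic irrational.

The quotient $\HH/\Z$ is a punctured disc. Hence $H^1(\Z,F)=0$, and $H^0(\Z,F)$ is the space
of Laurent series in $\rme^{2\pi\rmi z}$ converging there. Translation by $\vartheta$
multiplies the $n$th coefficient by $\rme^{2\pi\rmi n\vartheta}$. By Liouville's inequality,
$|\rme^{2\pi\rmi n\vartheta}-1|\geq\mathrm{const.}/|n|$ for $n\neq 0$. So the invariants and
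the coinvariants of this translation are both given by the constants.

It follows that $H^0(\Lambda,F)=\C\,\partial_z$, and that $H^1(\Lambda,F)$ is $1$-dimensional
and generated by homomorphisms $\Lambda\rightarrow\C\,\partial_z$. The homomorphism
$\mu\mapsto\mu\,\partial_z$ is the coboundary of $\pm z\partial_z$, so $H^1(\Lambda,F)$ is
spanned by $\mu\mapsto\mu'\,\partial_z$. The generator $\varepsilon$ of $\Gamma/\Lambda$ acts on
$H^0(\Lambda,F)$ by~$\varepsilon$, and on $H^1(\Lambda,F)$ by
$\varepsilon/\varepsilon'=\varepsilon^2$. Neither eigenvalue is~$1$, so the
inflation--restriction sequence gives $H^1(\Gamma,F)=0$.
\end{proof}

Next we realise $\Gamma$ as the stabiliser of a cusp. Multiplying $\Lambda$ by a positive
integer, we may assume that it is contained in the ring of integers $\mathfrak{o}$ of~$k$. Let
$\Gamma_0\subset\mathrm{PGL}_2(k)$ be the image of the group of matrices in
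$\mathrm{GL}_2(\mathfrak{o})$ with totally positive determinant. It acts on $\HH\times\HH$ via
the two embeddings of~$k$. The totally positive units form a cyclic group with a generator
$\varepsilon_0>1$. The stabiliser of $\infty$ in $\Gamma_0$ consists of the maps
$z\mapsto\varepsilon_0^jz+\mu$ with $j\in\Z$ and $\mu\in\mathfrak{o}$, so it contains~$\Gamma$.
Write $\varepsilon=\varepsilon_0^m$.

Choose a non-zero ideal $\mathfrak{n}\subset\Lambda\cap(\varepsilon-1)\mathfrak{o}$, and let
$\Gamma(\mathfrak{n})$ be the kernel of $\Gamma_0\rightarrow\mathrm{PGL}_2(\mathfrak{o}/\mathfrak{n})$.
If $z\mapsto\varepsilon_0^jz+\mu$ lies in $\Gamma(\mathfrak{n})$, then $\mu\in\Lambda$, and
$\varepsilon_0^m-1$ divides $\varepsilon_0^j-1$. It then also divides $\varepsilon_0^l-1$ for
$l=\gcd(j,m)$. The absolute value of the norm of $\varepsilon_0^l-1$ is
$\varepsilon_0^l+\varepsilon_0^{-l}-2$, which increases strictly with~$l$. So $l=m$, and our map lies
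in~$\Gamma$. We conclude that $\hat{\Gamma}:=\Gamma\cdot\Gamma(\mathfrak{n})$ is a subgroup of finite
index in $\Gamma_0$ in which the stabiliser of $\infty$ is exactly~$\Gamma$.

We now use some standard facts on Hilbert modular surfaces, see \cite[Chapters I and~II]{geer88}.
The quotient $(\HH\times\HH)/\hat{\Gamma}$ becomes a normal projective surface when its finitely many
cusps are added. For $C$ large, the sets
\[ K=\{\im z_1\cdot\im z_2\geq C\}/\Gamma\,\cup\,\{\infty\}\]
form a basis of compact neighbourhoods of the cusp~$\infty$. In the charts of Hirzebruch's resolution
of the cusps, $\rmd z_1$ is a logarithmic $1$-form. So the foliation $\rmd z_1=0$ extends to a singular
holomorphic foliation of a projective resolution, and hence it is algebraic.

Let $U$ be an affine neighbourhood of the cusp $\infty$ that contains no other singular point, and choose
$C$ with $K\subset U$. On $U\setminus\{\infty\}$, the foliation is given by an algebraic section $v_0$ of
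some $TU\otimes L$ that has no zeros in~$K$. Let $\EE$ be the reflexive extension of $TU\otimes L$ to~$U$.
The leaves are transverse to~$\partial K$, and $(z_1,z_2)\mapsto(z_1,\re z_2)$ identifies $M_{v_0}$
with~$\pm M$. Take $V=H^0(U,\EE)$ and $Y=V_d$. Near $\partial K$, the foliations defined by $v\in Y$ have
local first integrals that depend holomorphically on~$v$. By Lemma~\ref{lem:rigid} we have
$M_v\cong M_{v_0}$ for $v$ near~$v_0$.

This was the last case, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Multipliers of closed leaves}
\label{section:leaves}
The \emph{multiplier} of a closed leaf of a flow is the derivative in $\C^*$ of its first return map,
taken in the direction of the flow. On $S^3$ it is the exponential of the logarithmic monodromy studied
in \cite[Section~5]{gego16}.

\begin{thm}
\label{thm:multipliers}
A flow $M$ has only finitely many closed leaves with multiplier different from~$1$, and the product of
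their multipliers equals $\rme^{2\pi\rmi\beta(M)}$. Hence this product defines an isomorphism
$\CC\rightarrow\C^*$.
\end{thm}

\begin{proof}
Both quantities are inverted when the orientation is reversed, so we may go through the list in
Theorem~\ref{thm:BG}.

Flows of type (ii), (iv) and (v) bound, so $\beta=0$. In these flows, either all multipliers equal~$1$,
or there are exactly two exceptions, and these are inverse to each other. A flow of type (iii) has no
closed leaves. It is defined by $\omega=\rmd z/\im z$, for which we can take the closed form
$\alpha=-\rmd\log\im z$. So $\beta=0$ by Remark~\ref{rem:normalisation}.

For the remaining types we use orbifold fillings. Suppose that $M$ bounds an oriented orbifold $K$ with
isolated singular points, over which $\nu$ extends as an orbifold line bundle. Suppose that at each
singular point the local group is generated by
\[ (z_1,z_2)\longmapsto(\zeta z_1,\zeta^sz_2),\qquad\zeta=\rme^{2\pi\rmi/r},\]
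acting on the fibre of $\nu$ by~$\zeta^m$. Let $ss'\equiv 1$ mod~$r$, and take $m,s'>0$. Then
\begin{equation}
\label{eqn:orbifold}
\beta(M)=\int_Kc_1\wedge c_1-\sum\frac{m^2s'}{r}\mod\Z,
\end{equation}
where the sum is over the singular points. To see this, close up $K$ with $-X$, where $X$ is as in
Definition~\ref{defn:bott}. On the closed orbifold, $c_1^2$ counts the common zeros of two sections
of~$\nu$. We may choose these to be $z_1^m$ and $z_2^{ms'}$ near each singular point, and generic
elsewhere. A singular point then contributes $m^2s'/r$, and all other contributions are integers.

For a Seifert fibration, let $K$ be the disc bundle, with $z_1$ the fibre and $z_2$ the base coordinate.
Then $m=s$, and the integral in (\ref{eqn:orbifold}) vanishes for a Bott connection on~$K$. So
$\beta=-\sum s/r$. The corresponding singular fibre has multiplier~$\zeta^{-s}$, and the regular fibres
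have multiplier~$1$.

Finally, consider a flow of type (vi) that is not a Seifert fibration. We can bring $\xi$ equivariantly
into a normal form~(\ref{eqn:normal-forms}). The finite group commutes with the linear part, which is not
a scalar, so the group is diagonal. Since it acts freely, it is cyclic, with a generator as above. Let $K$
be the quotient of the ball. The bundle $\nu$ extends as $\Lambda^2T\C^2$, so $m=1+s$. By
(\ref{eqn:index}), the integral in (\ref{eqn:orbifold}) equals~$b/r$. Write $\lambda$ for the ratio of the
second eigenvalue to the first. Since $(1+s)^2s'\equiv s'+2+s$ mod~$r$, we find
\[ \beta(M)=\frac{\lambda-s}{r}+\frac{\lambda^{-1}-s'}{r}.\]
For a diagonal linear field, the closed leaves lie on the two axes \cite[Section~6]{gego16}. Following the
$z_1$-axis through an angle $2\pi/r$ multiplies $z_2$ by $\rme^{2\pi\rmi\lambda/r}$, and closing up with the
inverse of the generator contributes~$\zeta^{-s}$. So the first summand corresponds to the multiplier of
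this leaf, and by symmetry the second summand to that of the other one. For the second normal form
in~(\ref{eqn:normal-forms}), only the first closed leaf is present, with the same multiplier. In this case
$\lambda^{-1}=n$, and the invariance of $\xi$ forces $sn\equiv 1$ mod~$r$. So the second summand is an integer.
\end{proof}

\section{Applications}
\label{section:applications}
\subsection{Taut contact circles}
A \emph{taut contact circle}~\cite{gego95} is a pair of $1$-forms $(\omega_1,\omega_2)$ on a $3$-manifold
such that all forms $\cos\theta\,\omega_1+\sin\theta\,\omega_2$ are contact forms with the same volume form.
The complex form $\omega_1+\rmi\omega_2$ then defines a transversely holomorphic flow. The flows $\FF_n$ arise
in this way, and so do the $\FF^a$ with $0<\re a<1$. For these~$a$, the number $a(1-a)$ ranges over
$\{x+\rmi y\co x>y^2\}$, see \cite[Section~4]{gego16}.

\begin{cor}
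\label{cor:tcc}
Every flow is cobordant to the flow of a taut contact circle on~$S^3$. Two flows $\FF^{a_0}$ and $\FF^{a_1}$
are cobordant if and only if
\[ \frac{1}{a_0(1-a_0)}-\frac{1}{a_1(1-a_1)}\in\Z.\]
The class of $\FF_n$ has order~$n$, and these classes generate the torsion subgroup of~$\CC$.
\end{cor}

\begin{proof}
Each element of $\C/\Z$ has a representative $b$ with $\re b\geq 1$. Then $1/b=x+\rmi y$ satisfies
$y^2<|b|^{-2}\leq x$, so $b=1/(a(1-a))$ for some $a$ with $0<\re a<1$. Moreover,
$\beta(\FF_n)=(n+1)^2/n\equiv 1/n$. All statements now follow from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Foliations of closed $4$-manifolds}
The Baum--Bott formula~\cite{babo70} says that the indices of a foliation of a compact complex surface add up
to a Chern number. For transversely holomorphic foliations, the integrality of this sum is the only restriction
on a collection of Poincar\'e singularities.

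\begin{cor}
\label{cor:BB}
Let $\xi_1,\ldots,\xi_n$ be Poincar\'e singularities with indices $b_1,\ldots,b_n$. There is a closed, oriented
$4$-manifold with a transversely holomorphic foliation on the complement of $n$ points, given near the $j$th point
by $\xi_j$ in an oriented chart, if and only if $b_1+\cdots+b_n\in\Z$.
\end{cor}

\begin{proof}
Such a manifold exists if and only if the disjoint union of the links bounds. Now apply (\ref{eqn:index}) and
Theorem~\ref{thm:main}.
\end{proof}

The cobordisms of Section~\ref{section:spheres} can also be closed up to foliations without singularities.

\begin{thm}
\label{thm:geography}
Two integers $\chi,\sigma$ are the Euler characteristic and the signature of a closed, connected, oriented
$4$-manifold with a transversely holomorphic foliation if and only if
$\chi+\sigma\equiv\chi-\sigma\equiv 0$ mod~$4$.
\end{thm}

\begin{proof}
The tangent bundle of such a manifold is a sum of two oriented plane bundles. So there are almost complex structures
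for both orientations, and the congruences express the integrality of their Todd genera.

For the converse, we first construct an example of signature~$2$. Let $\mathcal{A}$ be the abelian group with
generators $\iota$ and $s(b)$, $b\in\C\setminus\R$, and with one relation
\[ s(b_1)+\cdots+s(b_n)=\sign(Z)\,\iota\]
for each foliation of a compact, connected complex surface $Z$ with $n\geq 1$ zeros, all of non-real index~$b_j$.
Lemma~\ref{lem:addition} applies to~$s$. The three foliations used in the proof of Proposition~\ref{prop:h}, together
with one of degree $3$ on~$\CP^2$, give
\[ 8e+4c=0,\qquad 9e+3c=16e+7c=25e+13c=\iota.\]
The first three relations imply $c=-\iota$, $e=0$ and $4\iota=0$. The last one then gives $14\iota=0$, and hence
$2\iota=0$. This means that there is a finite collection of foliated surfaces, some taken with the opposite orientation,
with total signature~$2$, in which each index occurs equally often with either orientation. Remove balls around the zeros,
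and glue the boundary spheres in matching pairs. By Novikov additivity we obtain a closed foliated manifold of
signature~$2$, possibly disconnected. Each component contains some~$S_b$, and hence a torus $\{|z_1|=|z_2|\}$ that is
transverse to the foliation and has trivial normal bundle. Call a torus with these two properties \emph{admissible}.

Next we describe examples with $(\chi,\sigma)=(\pm 4,0)$ that contain admissible tori. Let $\Sigma=\HH/\Pi$ have
genus~$2$, and foliate $X_-=(\HH\times\CP^1)/\Pi$ by the level sets of the second coordinate. This manifold has invariants
$(-4,0)$. We may assume that the imaginary axis covers a simple closed geodesic in~$\Sigma$. The set
$\{(\rmi y,z)\co |z|=2y\}$ then covers an admissible torus, disjoint from the section of $X_-$ given by the diagonal in
$\HH\times\HH$. This section is transverse to the foliation, and a neighbourhood of it is isomorphic to a neighbourhood of
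the diagonal in $\Sigma\times\Sigma$, foliated in the same way. Remove corresponding bundles of small discs in the leaves,
and glue the complements, reversing the orientation of the second one. The result $X_+$ has invariants $(4,0)$.

Given $(\chi,\sigma)$, we can thus form a non-empty disjoint union of these examples, suitably oriented, with the required
invariants. It remains to connect the components. An admissible torus $T$ has a neighbourhood $T\times D^2$ foliated by discs,
so it has many parallel copies. Along two biholomorphic admissible tori one can form the fibre sum of the foliations, and this
adds Euler characteristics and signatures. Tori of different moduli $\tau_1,\tau_2$ can be joined via $T^4=\R^4/\Z^4$ with the
foliation defined by $\rmd x_1+\tau_1\,\rmd x_2+\tau_2\,\rmd x_3$. This contains admissible tori of both moduli at different
values of~$x_4$, and it has $\chi=\sigma=0$.
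\end{proof}

\begin{rem}
Two related questions are not answered here. First, our cobordisms have non-trivial normal bundle in general, even if the flows
on the boundary are defined by global complex $1$-forms. We do not know whether the $\C$-valued invariant of
Remark~\ref{rem:normalisation} is complete for cobordisms that are themselves defined by such a form. Secondly,
Theorem~\ref{thm:main} shows that flows generate a direct summand $\C/\Z$ in the third homology of Haefliger's classifying space
for complex codimension~$1$. We do not know whether singular Haefliger structures contribute further classes.
\end{rem}

\end{document}
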